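\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Mean}{\mathbf M}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Directional expansion and cyclic escape in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite finitely generated virtually solvable group
has the cyclic escape property. Bj\"orklund and Fish proved this for
nilpotent groups and conjectured it for polycyclic groups. We also obtain
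an exact criterion without finite generation: a totally ergodic action of
a countable virtually solvable group is directionally expansive if and
only if, for every \(m\), the subgroup generated by the \(m\)-th powers
acts ergodically. Both results come from an extension theorem for solvable
normal subgroups of arbitrary countable groups. Combined with character
rigidity, it determines which lattices have the cyclic escape property in
any connected Lie group with at most one simple factor of type
\(SO(n,1)\) or \(SU(n,1)\). Finally, we answer a question of Bj\"orklund
and Fish on the infinite alternating group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Directional expansion and cyclic escape}

In an ergodic action, the translates of a set of positive measure fill the
space. It is natural to ask how much can be filled using the powers of a
single group element. Bj\"orklund and Fish studied this problem for
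\(\mathbb Z^r\) in~\cite{BF24}, with applications to simplices in sets of
positive density, and for countable groups in~\cite{BF26}. We begin with
their definitions. All actions below preserve a probability measure, and
all representations are unitary.

\begin{definition}[Directional expansion]
An action \(G\curvearrowright(X,\mu)\) of a countable group is
\emph{directionally expansive} if
\[
        \sup_{g\in G}\mu(\langle g\rangle B)=1
\]
for all measurable \(B\subset X\) of positive measure.
\end{definition}

Given a representation \((V,\pi)\) of \(G\) and a subgroup \(H\), we denote
by \(V^H\) the space of \(H\)-fixed vectors and by \(P_H\) the orthogonal
projection onto it. We abbreviate \(P_{\langle g\rangle}\) to \(P_g\). The
representation is \emph{totally ergodic} if \(V^H=\{0\}\) whenever \(H\)
has finite index. An action is totally ergodic if its representation on
\(L^2_0(X,\mu)\) is.

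\begin{definition}[Cyclic escape property]
An infinite countable group \(G\) has the \emph{cyclic escape property} if
\[
        \inf\{\|P_gv\|:g\in G\text{ has infinite order}\}=0
\]
for all vectors \(v\) in all totally ergodic representations of \(G\).
\end{definition}

The two notions are linked by \cite[Lemma~1.3]{BF26}. If
\(v=1_B-\mu(B)\), then \(P_g1_B=\mu(B)+P_gv\) vanishes outside
\(\langle g\rangle B\). Therefore
\begin{equation}\label{eq:expansion}
        \mu(B)^2\bigl(1-\mu(\langle g\rangle B)\bigr)\leq\|P_gv\|^2
        \qquad(g\in G).
\end{equation}

\subsection{Solvable groups}

Infinite finitely generated nilpotent groups have the cyclic escape
property by \cite[Theorem~1.4]{BF26}, and the same is conjectured for
infinite polycyclic groups in \cite[Section~1.4]{BF26}. Our first theorem
contains this conjecture.

\begin{theorem}\label{thm:main}
Every infinite finitely generated virtually solvable group has the cyclic
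escape property. In particular, so does every infinite polycyclic group.
\end{theorem}

The theorem also applies to lamplighter groups, solvable
Baumslag--Solitar groups and free solvable groups of finite rank. By the
Tits alternative, it covers all infinite finitely generated amenable linear
groups.

Without finite generation there is an obstruction. A group with an infinite
quotient of bounded exponent has a totally ergodic action which is not
directionally expansive \cite[Theorem~1.9]{BF26}. For virtually solvable
groups, bounded exponent turns out to be the only obstruction, even for an
individual action. For \(m\geq1\), consider the normal subgroup
\[
        G^m=\langle g^m:g\in G\rangle .
\]

\begin{theorem}\label{thm:actions}
Let \(G\) be a countable virtually solvable group. A totally ergodic action
of \(G\) is directionally expansive if and only if \(G^m\) acts ergodically
for every \(m\geq1\).
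\end{theorem}

\begin{corollary}\label{cor:groups}
For a countable virtually solvable group \(G\), the following are
equivalent.
\begin{enumerate}
\item All totally ergodic actions of \(G\) are directionally expansive.
\item \(G\) has no infinite quotient of bounded exponent.
\end{enumerate}
If \(G\) is infinite and virtually torsion-free, these conditions are also
equivalent to the cyclic escape property.
\end{corollary}

\subsection{Solvable normal subgroups}

The proofs use a variant of cyclic escape in which the subgroups \(G^m\)
take the place of the finite-index subgroups.

\begin{definition}[Power escape property]
A representation \((V,\pi)\) of a countable group \(G\) is \emph{power
ergodic} if \(V^{G^m}=\{0\}\) for all \(m\geq1\). The group has the
\emph{power escape property} if
\[
        \inf_{g\in G}\|P_gv\|=0
\]
for all vectors \(v\) in all power ergodic representations. It has the
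\emph{strict} power escape property if, moreover, it contains elements of
infinite order and the infimum can always be restricted to them.
\end{definition}

\begin{theorem}\label{thm:extension}
Let \(R\) be a virtually solvable normal subgroup of a countable group
\(G\).
\begin{enumerate}
\item \(G\) has the power escape property if and only if \(G/R\) has it.
\item Suppose that \(G/R\) has the cyclic escape property. Then \(G\) has
the cyclic escape property if and only if it has no infinite quotient of
bounded exponent. The latter condition holds whenever \(G\) is finitely
generated.
\end{enumerate}
\end{theorem}

For example, part (2) and \cite[Corollary~1.6]{BF26} give the cyclic escape
property for \(\operatorname{SL}_n(\mathbb Z)\ltimes\mathbb Z^n\),
\(n\geq3\).

The essential case is that of an abelian normal subgroup \(A\). We fix
\(h\in G\) and average \(\|P_{ah}v\|^2\) over \(a\in A\). For central and
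finitely generated \(A\), this is the method of
\cite[Proposition~4.2]{BF26}. In general two new difficulties appear: \(G\)
moves the spectrum of \(A\), and the periodic part of the spectrum cannot be
approximated by finite sets.

We deal with both by constructing auxiliary representations on which \(A\)
acts trivially. For the moving part of the spectrum, we use the permutation
representations on the orbits in \(\widehat A\). For the periodic part, we
use powers of characters and Hilbert--Schmidt operators on the spectral
fibres. The induction hypothesis is applied once, to the direct sum of
these representations, so a single \(h\) serves the whole spectrum.

\subsection{Lattices in Lie groups}

A second obstruction in \cite[Theorem~1.7 and Remark~1.8]{BF26} comes from
dense subgroups of compact connected nonabelian Lie groups. For a large
class of lattices, the two obstructions account for every failure of
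cyclic escape.

\begin{theorem}\label{thm:lattices}
Let \(L\) be a connected Lie group whose Levi subgroup has at most one
noncompact simple factor locally isomorphic to some \(SO(n,1)\) or
\(SU(n,1)\). For an infinite lattice \(\Gamma<L\), the following are
equivalent.
\begin{enumerate}
\item \(\Gamma\) has the cyclic escape property.
\item All totally ergodic actions of \(\Gamma\) are directionally
expansive.
\item \(\Gamma\) has no infinite quotient of bounded exponent, and all its
finite-dimensional unitary representations have virtually abelian image.
\end{enumerate}
\end{theorem}

The hypothesis holds for all solvable and all simple \(L\). For simple
\(L\) of higher rank with finite centre, the implication from (3) to (1) is
\cite[Theorem~1.5(2)]{BF26}, which rests on work of Boutonnet and
Houdayer~\cite{BH}. We use its extension to products by Bader, Boutonnet,
Houdayer and Peterson~\cite{BBHP,BBH}.

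\subsection{Finite cyclic directions}

Bj\"orklund and Fish ask whether the totally ergodic actions of
\(A_\infty=\bigcup_nA_n\) are directionally expansive
\cite[Section~1.7]{BF26}. A separate argument with cycles of prime length
shows that they are.

\begin{theorem}\label{thm:alternating}
The group \(A_\infty\) has the power escape property, and all its ergodic
actions are directionally expansive.
\end{theorem}

\subsection{Remaining cases}

We have not been able to remove the hypothesis on \(L\) in
Theorem~\ref{thm:lattices}. The missing case is that of irreducible lattices
in products of two or more groups \(SO(n,1)\) and \(SU(n,1)\). Also, our
induction needs a derived series of finite length, and it leaves the
following open.

\begin{question}
Does every countable amenable group have the power escape property?
\end{question}

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

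\section{Reductions to power subgroups}

Throughout this section, \(G\) is a countable group. When several
representations are present, \(P_gv\) is computed in the one containing
\(v\).

\subsection{Ample subgroups}

Call a subgroup of \(G\) \emph{ample} if it contains \(G^m\) for some
\(m\). Finite-index subgroups are ample, and surjective homomorphisms send
ample subgroups to ample subgroups. Since
\[
        G^{mn}\leq(G^m)^n\leq G^m\cap G^n,
\]
finite intersections of ample subgroups are ample. For the same reason, a
subgroup of an ample subgroup \(H\) is ample in \(H\) if and only if it is
ample in \(G\).

A representation is power ergodic exactly when no ample subgroup fixes a
nonzero vector. Hence power ergodicity implies total ergodicity and is
preserved by restriction to ample subgroups.

\begin{lemma}\label{lem:comparison}
An infinite countable group has the cyclic escape property if and only if
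it has the strict power escape property and has no infinite quotient of
bounded exponent.
\end{lemma}

\begin{proof}
The condition on quotients is necessary by \cite[Theorem~1.9]{BF26}. When
it holds, every \(G^m\) has finite index, so total ergodicity and power
ergodicity coincide.
\end{proof}

The next lemma adapts \cite[Lemmas~2.1 and~2.2]{BF26} to subgroups which
may have infinite index.

\begin{lemma}\label{lem:ample}
Let \(H\leq G\) be ample. Then \(G\) has the power escape property if and
only if \(H\) has it. The same holds for the strict property.
\end{lemma}

\begin{proof}
Both properties pass from \(H\) to \(G\) by restricting representations.
For the converse, choose \(N=G^m\leq H\). As \(N\) is ample in \(H\), it
suffices to pass from \(G\) to \(N\).

Let \((V,\pi)\) be a power ergodic representation of \(N\). The induced
representation \(\Pi\) of \(G\) acts on \(\bigoplus_{rN\in G/N}\Pi(r)V\).
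The subgroup \(N^n\) is normal in \(G\), so it has no nonzero fixed vector
in any summand. Since \(N^n\leq G^n\), the representation \(\Pi\) is power
ergodic.

Let \(v\in V\) and \(g\in G\), and let \(d\leq m\) be the order of \(gN\).
Then
\[
        P_gv=\frac1d\sum_{j=0}^{d-1}\Pi(g^j)P_{g^d}v,
\]
and the terms lie in distinct summands. Thus
\(\|P_{g^d}v\|\leq\sqrt m\,\|P_gv\|\). The element \(g^d\) belongs to
\(N\), and it has infinite order if \(g\) does. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:strict}
Suppose that \(G\) has the power escape property and that an ample subgroup
\(H\) has a nontrivial torsion-free quotient \(Q\). Then \(G\) has the
strict power escape property.
\end{lemma}

\begin{proof}
Each \(Q^m\) is infinite, so \(\ell^2(Q)\) is a power ergodic
representation of \(H\). Let \(v\) be a vector in a power ergodic
representation \(V\) of \(G\), and let \(0<\varepsilon<1\). By
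Lemma~\ref{lem:ample}, applied to \(V\oplus\ell^2(Q)\), some \(h\in H\)
satisfies
\[
        \|P_hv\|^2+\|P_h\delta_e\|^2<\varepsilon^2 .
\]
Elements of finite order fix \(\delta_e\), so \(h\) has infinite order.
\end{proof}

\subsection{Finite-dimensional representations}

We need the following form of the compact obstruction from~\cite{BF26}.

\begin{lemma}\label{lem:finite-dimensional}
Let \(A\triangleleft G\) be abelian, and suppose that \(G/A\) has the power
escape property. Let \(\theta\) be a finite-dimensional representation of
an ample subgroup \(H\leq G\). Then there is \(n\geq1\) such that
\(G^n\leq H\) and \(\theta\) is trivial on \([G^n,G^n]\).
\end{lemma}

\begin{proof}
Let \(K\) be the identity component of the compact Lie group
\(\overline{\theta(H)}\), and put \(H_0=\theta^{-1}(K)\). Then \(H_0\) is
ample and \(\theta(H_0)\) is dense in \(K\). It suffices to show that \(K\)
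is abelian.

Otherwise \(S=K/Z(K)\) is a nontrivial compact connected semisimple group
with trivial centre. The closure of the image of \(A\cap H_0\) in \(S\) is
abelian and normal, hence trivial. So \(Q=H_0/(A\cap H_0)\) maps densely to
\(S\). As \(Q\) is isomorphic to an ample subgroup of \(G/A\), it has the
power escape property.

Let \(\mathfrak s\) be the complexified Lie algebra of \(S\), with an
invariant inner product. Let \(Q\) act on \(\operatorname{End}(\mathfrak s)\),
with the Hilbert--Schmidt norm, by left multiplication through \(\Ad\).
Every element of \(S\) is an \(m\)-th power, so the image of \(Q^m\) is
dense in \(S\). As \(S\) fixes no nonzero vector of \(\mathfrak s\), this
representation is power ergodic. But every element of \(S\) lies in a
maximal torus, so the identity operator \(I\) satisfies
\[
        \|P_qI\|^2=\dim\ker(\Ad(q)-1)\geq1
        \qquad(q\in Q).
\]
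This contradicts the power escape property of \(Q\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Spectral decompositions and twisted averaging}
\label{sec:spectral}

Throughout this section, \(A\) is an abelian normal subgroup of a countable
group \(G\), and \((V,\pi)\) is a representation of \(G\). Let \(E\) be the
projection-valued measure of \(\pi|_A\) on \(\widehat A\). The group \(G\)
acts on \(\widehat A\) by \((g\chi)(a)=\chi(g^{-1}ag)\), with \(A\) acting
trivially, and
\[
        \pi(g)E(\Omega)\pi(g)^{-1}=E(g\Omega)
\]
for Borel sets \(\Omega\subset\widehat A\).

\subsection{Four types of vectors}

For \(m\geq1\), define closed \(G\)-invariant sets
\[
        Y_m=\{\chi\in\widehat A:g\chi=\chi\text{ for all }g\in G^m\},
        \qquad
        T_m=\{\chi\in Y_m:\chi^m=1\}.
\]
They increase when \(m\) is replaced by a multiple. Put \(Y=\bigcup_mY_m\)
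and \(T=\bigcup_mT_m\). Then \(T\) is the set of characters of finite order
in \(Y\).

Let \(Z_m\) be the projection onto \(V^{[G^m,G^m]}\). It commutes with
\(\pi(G)\), and hence with \(E\). The projections \(Z_{n!}\) increase to a
projection \(Z\), which dominates every \(Z_m\).

\begin{lemma}\label{lem:decomposition}
The \(G\)-invariant subspaces
\[
        E(\widehat A\setminus Y)V,\qquad
        E(Y_m\setminus T)V,\qquad
        E(T_m)Z_mV,\qquad
        E(T_m)(1-Z)V,
\]
with \(m\geq1\), span a dense subspace of \(V\). On \(E(T_m)V\), each
\(\pi(a)\) with \(a\in A\) commutes with \(\pi(G^mA)\) and satisfies
\(\pi(a)^m=1\).
\end{lemma}

\begin{proof}
Along \(m=n!\), the sum of the four projections converges strongly to
\[
        E(\widehat A\setminus Y)+E(Y\setminus T)+E(T)Z+E(T)(1-Z)=1 .
\]
For the second assertion, note that \(\chi(hah^{-1})=\chi(a)\) and
\(\chi(a)^m=1\) whenever \(\chi\in T_m\) and \(h\in G^mA\).
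\end{proof}

\subsection{Averaging over a coset}

For \(g\in G\) and \(M\geq1\), the vector \(P_gv\) is the projection of
\(\frac1M\sum_{j=0}^{M-1}\pi(g^j)v\) onto \(V^{\langle g\rangle}\). This
gives the Fej\'er bound
\begin{equation}\label{eq:fejer}
        \|P_gv\|^2\leq
        \sum_{|j|<M}\frac{M-|j|}{M^2}\langle\pi(g^j)v,v\rangle .
\end{equation}
The weights sum to one. Hence, for any mean \(\Mean\) on a family of
elements \(g\),
\begin{equation}\label{eq:fejer-mean}
        \Mean\|P_gv\|^2\leq\frac{\|v\|^2}{M}
        +\max_{0<j<M}\bigl|\Mean\langle\pi(g^j)v,v\rangle\bigr|
        \qquad(M\geq2).
\end{equation}

Fix an invariant mean \(\Mean_a\) on \(A\). For \(h\in G\) and \(n\geq1\),
define an endomorphism of \(A\) by
\[
        N_{h,n}(a)=\prod_{i=0}^{n-1}h^iah^{-i},
\]
and let \(D(h,n)\subset\widehat A\) be the annihilator of its image.

\begin{lemma}\label{lem:averaging}
Let \(h\in G\) and \(v\in V\). For all \(k\geq1\) and \(M\geq2\),
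\begin{equation}\label{eq:twisted}
        \Mean_a\|P_{(ah)^k}v\|^2
        \leq\frac{\|v\|^2}{M}
        +\|v\|\max_{0<j<M}\|E(D(h,jk))v\| .
\end{equation}
Every \(\chi\in D(h,n)\) satisfies \(h^n\chi=\chi\). If in addition
\(h\chi=\chi\), then \(\chi^n=1\).
\end{lemma}

\begin{proof}
We have \((ah)^n=N_{h,n}(a)h^n\). The mean ergodic theorem for the
representation \(\pi\circ N_{h,n}\) of \(A\) gives
\[
        \Mean_a\langle\pi((ah)^n)v,v\rangle
        =\langle\pi(h^n)v,E(D(h,n))v\rangle .
\]
Now \eqref{eq:twisted} follows from \eqref{eq:fejer-mean} with
\(g=(ah)^k\).

Let \(\chi\in D(h,n)\). Applying \(\chi\) to the identity
\[
        N_{h,n}(hah^{-1})\,N_{h,n}(a)^{-1}=h^nah^{-n}a^{-1}
\]
shows that \(h^n\chi=\chi\). If \(h\chi=\chi\), then
\(\chi(a)^n=\chi(N_{h,n}(a))=1\) for all \(a\in A\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The abelian induction step}

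We keep the notation of Section~\ref{sec:spectral}. In this section we also
assume that \(G/A\) has the power escape property and that \((V,\pi)\) is
power ergodic and separable. Separability is harmless, since every vector
lies in a separable invariant subspace.

We use two standard facts about direct integrals; see
\cite[Part~II]{Dixmier}. An operator commuting with all diagonal operators
is decomposable. If a countable group acts fibrewise, then the projection
onto its fixed vectors is the direct integral of the corresponding
projections in the fibres.

\subsection{Controlled vectors}

\begin{definition}
A vector \(v\in V\) is \emph{controlled} if, for all \(k\geq1\) and
\(\varepsilon>0\), there are an ample subgroup \(H\leq G\) containing
\(A\), a power ergodic representation \(W\) of \(H\) on which \(A\) acts
trivially, and a vector \(w\in W\), such that
\begin{equation}\label{eq:controlled}
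        \bigl(\Mean_a\|P_{(ah)^k}v\|^2\bigr)^{1/2}
        \leq\varepsilon+\|P_hw\|
        \qquad\text{for all }h\in H .
\end{equation}
\end{definition}

In place of \eqref{eq:controlled}, it is enough to prove
\begin{equation}\label{eq:controlled-square}
        \Mean_a\|P_{(ah)^k}v\|^2\leq\varepsilon^2+C\|P_hw\|
\end{equation}
with \(C\) independent of \(h\). Indeed,
\(\varepsilon^2+Ct\leq(\varepsilon+Ct/(2\varepsilon))^2\), and \(w\) can be
rescaled.

\begin{lemma}\label{lem:subspace}
The controlled vectors form a closed linear subspace of \(V\).
\end{lemma}

\begin{proof}
The left side of \eqref{eq:controlled} is a seminorm in \(v\), bounded by
\(\|v\|\). Hence scalar multiples and limits of controlled vectors are
controlled. Suppose that \((H_i,W_i,w_i)\) satisfies \eqref{eq:controlled}
for \(v_i\), \(i=1,2\). Then
\[
        \bigl(H_1\cap H_2,\ W_1\oplus W_2,\ \sqrt2\,(w_1,w_2)\bigr)
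\]
satisfies it for \(v_1+v_2\), with \(2\varepsilon\) in place of
\(\varepsilon\).
\end{proof}

We now treat the four types of vectors in Lemma~\ref{lem:decomposition}. In
each proof, \(k\) and \(\varepsilon\) are fixed.

\subsection{Moving spectrum}

\begin{lemma}\label{lem:moving}
Every \(v\in E(\widehat A\setminus Y)V\) is controlled.
\end{lemma}

\begin{proof}
Put \(\sigma(\Omega)=\|E(\Omega)v\|^2\). Take \(H=G\) and
\[
        W=\int_{\widehat A\setminus Y}^{\oplus}\ell^2(G\chi)\,d\sigma(\chi),
        \qquad
        w=(\delta_\chi)_\chi .
\]
The measurable structure is generated by the sections
\(\chi\mapsto\delta_{g\chi}\), \(g\in G\). The group \(G\) acts in each
fibre by permuting the orbit \(G\chi\), and \(A\) acts trivially.

Suppose that \(G^m\) fixes a nonzero vector of \(\ell^2(G\chi)\). Then it
has a finite orbit in \(G\chi\), say of size \(n\). The subgroup
\(G^{m\cdot n!}\leq(G^m)^{n!}\) fixes this orbit pointwise. Being normal in
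\(G\), it also fixes \(\chi\), so \(\chi\in Y\). Consequently \(W\) is
power ergodic.

Let \(h\in G\) and \(\chi\in D(h,n)\). By Lemma~\ref{lem:averaging}, the
orbit \(\langle h\rangle\chi\) has at most \(n\) points, so
\[
        \|P_h\delta_\chi\|^2=\frac1{|\langle h\rangle\chi|}\geq\frac1n .
\]
Integration gives \(\sigma(D(h,n))\leq n\|P_hw\|^2\). By
\eqref{eq:twisted},
\[
        \Mean_a\|P_{(ah)^k}v\|^2
        \leq\frac{\|v\|^2}{M}+\sqrt{Mk}\,\|v\|\,\|P_hw\| .
\]
Choosing \(M\) with \(\|v\|^2/M\leq\varepsilon^2\), we obtain
\eqref{eq:controlled-square}.
\end{proof}

\subsection{Fixed characters of infinite order}

\begin{lemma}\label{lem:aperiodic}
Every \(v\in E(Y_m\setminus T)V\) is controlled.
\end{lemma}

\begin{proof}
Take \(H=G^mA\). Each \(h\in H\) fixes \(Y_m\) pointwise, so
Lemma~\ref{lem:averaging} gives \(D(h,n)\cap Y_m\subset T\). Thus
\(E(D(h,n))v=0\) for all \(n\). Letting \(M\to\infty\) in
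\eqref{eq:twisted}, we get \(\Mean_a\|P_{(ah)^k}v\|^2=0\). We may therefore
take \(W=\{0\}\).
\end{proof}

\subsection{The commutative periodic part}

\begin{lemma}\label{lem:commutative}
Every \(v\in E(T_m)Z_mV\) is controlled.
\end{lemma}

\begin{proof}
Take \(H=G^mA\). On \(E(T_m)Z_mV\), the elements of \(\pi(G^m)\) commute
with each other, and those of \(\pi(A)\) commute with \(\pi(H)\). Hence
\(H\) acts there through its abelianization, and \(v\) has a spectral
measure \(\sigma\) on \(\operatorname{Hom}(H,\mathbb T)\). Power ergodicity
gives
\begin{equation}\label{eq:no-torsion}
        \sigma\{\psi:\psi^n=1\}=\|P_{H^n}v\|^2=0
        \qquad(n\geq1).
\end{equation}

Let \(W=L^2(\sigma)\) and \(w=1\), and let \(g\in H\) act on \(W\) as
multiplication by \(\psi(g)^{mk}\). For \(a\in A\) we have \(\pi(a)^mv=v\),
so \(\psi(a)^m=1\) almost everywhere. Thus \(A\) acts trivially. A function
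fixed by \(H^n\) is supported on \(\{\psi:\psi^{mkn}=1\}\), so \(W\) is
power ergodic by \eqref{eq:no-torsion}. Finally, for \(g\in H\),
\[
        \|P_{g^k}v\|^2
        =\sigma\{\psi:\psi(g)^k=1\}
        \leq\sigma\{\psi:\psi(g)^{mk}=1\}
        =\|P_gw\|^2 .
\]
Taking \(g=ah\) and using \(P_{ah}w=P_hw\) gives \eqref{eq:controlled}.
\end{proof}

\subsection{The weakly mixing periodic part}

For the last type we apply, fibre by fibre, the classical description of
weak mixing by Hilbert--Schmidt operators.

\begin{lemma}\label{lem:weakly-mixing}
Every \(v\in U=E(T_m)(1-Z)V\) is controlled.
\end{lemma}

\begin{proof}
Take \(H=G^mA\). By the spectral theorem,
\[
        U=\int_{\widehat A}^{\oplus}U_\chi\,d\nu(\chi),
        \qquad v=(v_\chi)_\chi,
\]
where \(a\in A\) acts on \(U_\chi\) by the scalar \(\chi(a)\). These
operators generate the diagonal algebra and commute with \(\pi(H)\). Since
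\(H\) is countable, its representation on \(U\) is a direct integral of
representations \(\pi_\chi\) on \(U_\chi\). Let \(H\) act on
\[
        W=\int_{\widehat A}^{\oplus}\HS(U_\chi)\,d\nu(\chi)
\]
by conjugation with \(\pi_\chi\) in each fibre. Then \(A\) acts trivially.

We claim that \(W\) is power ergodic. If \(m\) divides \(n\), the subgroup
\([G^n,G^n]\) of \(H\) has no nonzero fixed vector in \(U\), because
\(Z_n\leq Z\). After discarding a null set, none of these subgroups has a
nonzero fixed vector in any \(U_\chi\). Suppose that a nonzero
\(S\in\HS(U_\chi)\) commutes with \(\pi_\chi(H^d)\). An eigenspace of
\(S^*S\) with positive eigenvalue is then a nonzero finite-dimensional
representation of the ample subgroup \(H^d\). By
Lemma~\ref{lem:finite-dimensional}, some \([G^n,G^n]\) acts trivially on
it. Replacing \(n\) by \(mn\) gives a contradiction, and the claim follows.

Let \(w_\chi\) be \(\|v_\chi\|\) times the orthogonal projection onto
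\(\mathbb Cv_\chi\). Then \(w=(w_\chi)_\chi\) belongs to \(W\). Fix
\(g\in H\), and let \(u\) be the component of \(v_\chi\) in an eigenspace
of \(\pi_\chi(g)\). If \(u\neq0\), the projection \(q\) onto \(\mathbb Cu\)
is a \(g\)-fixed unit vector of \(\HS(U_\chi)\), and
\[
        \|P_gw_\chi\|\geq\langle w_\chi,q\rangle
        =\frac{|\langle v_\chi,u\rangle|^2}{\|v_\chi\|\,\|u\|^2}
        =\frac{\|u\|^2}{\|v_\chi\|}.
\]
The fixed space of \(g^k\) is the orthogonal sum of the eigenspaces of
\(g\) for the \(k\)-th roots of unity. Hence
\(\|P_{g^k}v_\chi\|^2\leq k\|v_\chi\|\,\|P_gw_\chi\|\). Integrating and
using the Cauchy--Schwarz inequality,
\[
        \|P_{g^k}v\|^2\leq k\|v\|\,\|P_gw\|
        \qquad(g\in H).
\]
With \(g=ah\), this gives \eqref{eq:controlled-square}.
\end{proof}

\subsection{Proof of the induction step}

\begin{proposition}\label{prop:step}
Let \(A\) be an abelian normal subgroup of a countable group \(G\), and
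suppose that \(G/A\) has the power escape property. Then
\[
        \inf_{g\in G}\|P_{g^k}v\|=0
\]
for every \(k\geq1\) and every vector \(v\) in a power ergodic
representation of \(G\). If \(G/A\) has the strict property, the infimum
can be restricted to elements of infinite order.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:decomposition} and
Lemmas~\ref{lem:subspace}--\ref{lem:weakly-mixing}, the vector \(v\) is
controlled. Given \(\varepsilon>0\), choose \(H\), \(W\) and \(w\) as in
\eqref{eq:controlled}. The group \(H/A\) is ample in \(G/A\), and its
representation on \(W\) is power ergodic. By Lemma~\ref{lem:ample}, there
is \(h\in H\) with \(\|P_hw\|<\varepsilon\). Then \eqref{eq:controlled}
provides \(a\in A\) such that
\[
        \|P_{(ah)^k}v\|<2\varepsilon .
\]
In the strict case we choose \(hA\) of infinite order, and then \(ah\) has
infinite order as well.
\end{proof}

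%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Completion of the solvable theorems}

\subsection{The extension theorem}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We first show that the power escape property and its strict version both
pass from \(G/R\) to \(G\). For solvable \(R\), apply
Proposition~\ref{prop:step} successively along the derived series of \(R\),
whose terms are normal in \(G\).

In general, the largest solvable normal subgroup of \(R\) is characteristic
and of finite index in \(R\). By the solvable case we may divide by it, and
so assume that \(R\) is finite. The centralizer \(C\) of \(R\) then has
finite index in \(G\). Moreover, \(C\cap R\) is abelian and
\(C/(C\cap R)\) has finite index in \(G/R\). Lemma~\ref{lem:ample} and
Proposition~\ref{prop:step} carry either property from \(G/R\) to
\(C/(C\cap R)\), then to \(C\), and then to \(G\).

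Conversely, a power ergodic representation of \(G/R\) is power ergodic for
\(G\), so the power escape property passes to quotients. This proves (1).

The equivalence in (2) follows from the strict case and
Lemma~\ref{lem:comparison}. Suppose finally that \(G\) is finitely
generated and that \(G/R\) has the cyclic escape property. Then \(G/G^mR\)
is finite. Hence \(G/G^m\) is a finitely generated virtually solvable
torsion group, and such groups are finite.
\end{proof}

\subsection{Virtually solvable groups}

The trivial group has no nonzero power ergodic representation. Taking
\(R=G\) in Theorem~\ref{thm:extension}, we conclude that \emph{every
countable virtually solvable group has the power escape property}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) be infinite, finitely generated and virtually solvable. Choose a
solvable subgroup of finite index, and let \(H\) be the last term of its
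derived series which has finite index. Then \(H/[H,H]\) is infinite and
finitely generated, so \(H\) maps onto \(\mathbb Z\). By
Lemma~\ref{lem:strict}, \(G\) has the strict power escape property. All
torsion quotients of \(G\) are finite, so Lemma~\ref{lem:comparison}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
If every \(G^m\) acts ergodically, then \(L^2_0(X,\mu)\) is power ergodic.
The power escape property and \eqref{eq:expansion} give directional
expansivity.

Suppose instead that the sigma-algebra \(\mathcal I\) of \(G^m\)-invariant
sets is nontrivial. It is preserved by \(G\). An atom of \(\mathcal I\)
would have finitely many translates, and so would be invariant under a
finite-index subgroup. By total ergodicity it would be conull, which is
impossible. Thus \(\mathcal I\) is nonatomic and contains a set \(B\) with
\(\mu(B)=1/(2m)\). Since \(g^mB=B\), we have
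\(\mu(\langle g\rangle B)\leq1/2\) for every \(g\in G\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Condition (1) implies (2) by \cite[Theorem~1.9]{BF26}. Under (2), every
\(G^m\) has finite index, and Theorem~\ref{thm:actions} gives (1). The last
assertion follows from Lemmas~\ref{lem:strict} and~\ref{lem:comparison}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lattices in Lie groups}

Theorem~\ref{thm:extension} removes the solvable radical of a lattice. It
remains to handle direct products and irreducible lattices in semisimple
groups.

\subsection{Direct products}

\begin{lemma}\label{lem:products}
If \(G_1\) and \(G_2\) have the power escape property, then so does
\(G_1\times G_2\).
\end{lemma}

\begin{proof}
Let \((V,\pi)\) be a power ergodic representation of the product. Let
\(V_1\) be the closure of \(\bigcup_mV^{G_2^m}\), and put
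\(V_2=V_1^\perp\). Both spaces are invariant, and \(V_2\) is power ergodic
for \(G_2\). If \(u\in V_1\) is fixed by \(G_1^n\), then each
\(P_{G_2^m}u\) is fixed by the ample subgroup \(G_1^n\times G_2^m\) and
therefore vanishes. So \(u=0\), and \(V_1\) is power ergodic for \(G_1\).

Write \(v=v_1+v_2\) with \(v_i\in V_i\), and fix \(M\geq2\) and
\(\eta>0\). Proposition~\ref{prop:step}, with \(A\) trivial and \(k=M!\),
gives \(x_i\in G_i\) such that \(\|P_{x_i^{M!}}v_i\|<\eta\). Average over
\(g=x_1^rx_2^s\) with an invariant mean on \((r,s)\in\mathbb Z^2\). For
\(0<j<M\), the mean ergodic theorem gives
\[
        \Mean\langle\pi(g^j)v,v\rangle
        =\|P_{x_1^j}P_{x_2^j}v\|^2
        \leq\|P_{x_1^j}v_1\|^2+\|P_{x_2^j}v_2\|^2<2\eta^2 .
\]
By \eqref{eq:fejer-mean}, \(\inf_g\|P_gv\|^2\leq\|v\|^2/M+2\eta^2\), which
is arbitrarily small.
\end{proof}

\subsection{Irreducible lattices}

In this subsection, \(S=S_1\times S'\) is a connected semisimple Lie group
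of real rank at least two, with trivial centre and no compact factors. We
assume that \(S_1\) is simple with property (T); the factor \(S'\) may be
trivial. Let \(\Lambda<S\) be a torsion-free irreducible lattice. A
\emph{character} of \(\Lambda\) is a conjugation-invariant normalized
positive-definite function.

\begin{theorem}[Bader--Boutonnet--Houdayer--Peterson]\label{thm:input}
Every nonempty compact convex conjugation-invariant set of normalized
positive-definite functions on \(\Lambda\) contains a character. Every
extremal character other than \(\delta_e\) has a finite-dimensional GNS
representation.
\end{theorem}

\begin{proof}[Reference]
The lattice is arithmetic by \cite[Chapter~IX]{Margulis}, so it is
charfinite by \cite[Theorem~B]{BBH}, which incorporates \cite{BH,BBHP}.
The statements are properties (P1) and (P5) in the definition given there.
The amenable radical appearing in (P5) is finite by (P3), and hence trivial
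in our case.
\end{proof}

The last step of the next proof follows \cite[Proposition~7.4]{BF26}. The
use of continuous vectors in the first two steps is a standard device; see
\cite{Margulis,Shalom}.

\begin{proposition}\label{prop:irreducible}
If all finite-dimensional unitary representations of \(\Lambda\) have
finite image, then \(\Lambda\) has the power escape property.
\end{proposition}

\begin{proof}
Let \((V,\pi)\) be power ergodic, and let \(v\in V\). By~\cite{PR},
\(\Lambda\) contains an \(\mathbb R\)-regular element \(t\). Its expanding
and contracting horospherical subgroups generate \(S\). We show that
\(\inf_{g\in\Lambda}\|P_{gtg^{-1}}v\|=0\). Write \(\gamma'\) for the
\(S'\)-coordinate of \(\gamma\in\Lambda\).

\smallskip\noindent\emph{Step 1: continuous vectors.}
For a finite-index normal subgroup \(\Lambda_0\), let \(V(\Lambda_0)\)
consist of all \(u\in V\) such that \(\pi(\gamma_n)u\to u\) whenever
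\(\gamma_n\in\Lambda_0\) and \(\gamma_n'\to e\). This is a closed
\(\Lambda\)-invariant subspace. As \(\Lambda_0\) projects densely to
\(S'\), it acts on \(V(\Lambda_0)\) through a continuous representation of
\(S'\).

A vector of \(V(\Lambda_0)\) fixed by \(gtg^{-1}\) is fixed by a positive
power of this element lying in \(\Lambda_0\). By Mautner's lemma it is
fixed by \(S'\), hence by \(\Lambda_0\), and so it is zero. Thus all
\(P_{gtg^{-1}}\) vanish on the closed span of the spaces \(V(\Lambda_0)\).
Passing to the orthogonal complement, we may assume that all these spaces
are zero. We may also assume that \(\|v\|=1\).

\smallskip\noindent\emph{Step 2: no \(\Lambda_0\) has almost invariant
vectors.}
Otherwise the induced representation
\(\operatorname{Ind}_{\Lambda_0}^S\pi\) has almost invariant vectors, since
\(\Lambda_0\) has finite covolume. By property (T), it has a nonzero
\(S_1\)-fixed vector. Convolving with a suitable function in \(C_c(S)\), we
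obtain a nonzero continuous map \(F:S\to V\) with
\[
        F(\gamma xs)=\pi(\gamma)F(x)
        \qquad(\gamma\in\Lambda_0,\ x\in S,\ s\in S_1).
\]
Then \(\pi(\gamma)F(x)=F(\gamma'x)\), so \(F\) takes values in
\(V(\Lambda_0)=\{0\}\). This is a contradiction.

\smallskip\noindent\emph{Step 3: conjugacy averaging.}
An extreme tracial state \(\tau\) of the \(C^*\)-algebra generated by
\(\pi(\Lambda)\) restricts to an extremal character. Suppose that this
character is not \(\delta_e\). By Theorem~\ref{thm:input} and the
hypothesis, it equals one on some \(\Lambda_0\). For every finite
\(\Sigma\subset\Lambda_0\), the positive operator
\(\sum_{s\in\Sigma}(\pi(s)-1)^*(\pi(s)-1)\) is then annihilated by
\(\tau\), and so is not invertible. This contradicts Step~2. By the
Krein--Milman theorem, every tracial state restricts to \(\delta_e\).

Put \(\varphi_g(s)=\langle\pi(gsg^{-1})v,v\rangle\). The closed convex hull
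of these functions consists of restrictions of states. By
Theorem~\ref{thm:input} it contains a character, which must be
\(\delta_e\). Hence \eqref{eq:fejer} gives, for every \(M\),
\[
        \inf_g\|P_{gtg^{-1}}v\|^2
        \leq\inf_g\sum_{|j|<M}\frac{M-|j|}{M^2}\varphi_g(t^j)
        \leq\sum_{|j|<M}\frac{M-|j|}{M^2}\delta_e(t^j)
        =\frac1M .
        \qedhere
\]
\end{proof}

\subsection{Completion of the lattice theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Condition (1) implies (2) by \eqref{eq:expansion}.

Assume (2). Infinite quotients of bounded exponent are excluded by
\cite[Theorem~1.9]{BF26}. Suppose that some finite-dimensional unitary
image of \(\Gamma\) is not virtually abelian. Its closure \(K\) then has
nonabelian identity component \(K^\circ\). We adapt
\cite[Theorem~1.7]{BF26} to allow for \(K\) being disconnected.
By~\cite{Lee}, there is a finite subgroup \(F\) with \(K=K^\circ F\). The
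closure of the image of any finite-index subgroup of \(\Gamma\) contains
\(K^\circ\), so the action on \(K/F\) is totally ergodic.

Put \(d=[K:K^\circ]\), and let \(T_0\) be a maximal torus. Every cyclic
subgroup of \(K\) is covered by \(d\) left cosets of a conjugate of
\(T_0\). If \(B\) is a conjugation-invariant neighbourhood of the identity,
Haar measure therefore satisfies
\[
        m_K(\langle g\rangle BF)\leq d\,|F|\,m_K(T_0B)
        \qquad(g\in K).
\]
Since \(T_0\) is closed and null, the right side is less than \(1/2\) for
small \(B\). This contradicts (2), and (3) follows.

Assume (3). This condition passes to quotients. It also passes to a
finite-index subgroup \(H\), because each \(H^m\) is ample in \(\Gamma\)
and finite-dimensional representations of \(H\) can be induced to
\(\Gamma\).

By \cite[Proposition~3.3]{PPS}, the quotient of \(\Gamma\) by its largest
solvable normal subgroup is finite, or is virtually a lattice in a
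semisimple quotient of \(L\) with finite centre and no compact factors. We
divide by the centre and apply Selberg's lemma and the decomposition into
irreducible lattices \cite[Theorem~5.22]{Raghunathan}. This gives a
finite-index subgroup \(\Gamma_1\leq\Gamma\) and a solvable subgroup
\(R\triangleleft\Gamma_1\) such that
\[
        \Gamma_1/R\cong\Lambda_1\times\cdots\times\Lambda_r,
        \qquad r\geq0 .
\]
Each \(\Lambda_i\) is a torsion-free irreducible lattice in a product of
distinct noncompact adjoint simple factors of \(L\), and it satisfies (3).

No \(\Lambda_i\) has rank one. Indeed, a torsion-free rank-one lattice has
a non-elementary hyperbolic quotient~\cite{Osin}, and hence an infinite
quotient of bounded exponent~\cite{IO}. The noncompact simple Lie groups
without property (T) are those of type \(SO(n,1)\) and \(SU(n,1)\). By the
hypothesis on \(L\), the ambient group of each \(\Lambda_i\) therefore has
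a simple factor with property (T). By Margulis' normal subgroup theorem,
virtually abelian quotients of \(\Lambda_i\) are finite. Thus
Proposition~\ref{prop:irreducible} applies to every \(\Lambda_i\).

Lemma~\ref{lem:products}, Theorem~\ref{thm:extension} and
Lemma~\ref{lem:ample} now give the power escape property for \(\Gamma\). If
\(r\geq1\), then (1) follows from Lemmas~\ref{lem:strict}
and~\ref{lem:comparison}. If \(r=0\), it follows from
Theorem~\ref{thm:main}, since lattices in connected Lie groups are finitely
generated; see~\cite{GS}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The infinite alternating group}

\begin{lemma}\label{lem:cycles}
Let \(p\geq5\) be prime, and let \(c\in A_p\) be a uniformly random
\(p\)-cycle. For every representation \((V,\pi)\) of \(A_p\) and every
\(v\in V\),
\[
        \mathbb E\|P_cv\|^2\leq\|P_{A_p}v\|^2+\frac2p\|v\|^2 .
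\]
\end{lemma}

\begin{proof}
Put \(C=\mathbb E\,\pi(c)\). For \(0<j<p\), the element \(c^j\) has the
same distribution as \(c\). Hence
\[
        \mathbb E\,P_c=\frac1p+\frac{p-1}{p}\,C .
\]
The average of the \(p\)-cycles acts in the irreducible representation of
\(S_p\) with character \(\chi_\lambda\) by the scalar
\(\chi_\lambda(c)/\chi_\lambda(e)\). By the Murnaghan--Nakayama rule, this
is zero unless \(\lambda=(p-j,1^j)\) is a hook, in which case it is
\((-1)^j/\binom{p-1}{j}\). The hooks with \(j=0\) and \(j=p-1\) are trivial
on \(A_p\). Every irreducible representation of \(A_p\) occurs in the
restriction of one of \(S_p\). So \(C\) has norm at most \(1/(p-1)\) on
\((V^{A_p})^\perp\), and \(\mathbb E\,P_c\) has norm at most \(2/p\) there.
On \(V^{A_p}\), it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
Let \(V\) be a representation of \(A_\infty\) with no nonzero invariant
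vector, and let \(v\in V\). The spaces \(V^{A_p}\) decrease to \(\{0\}\),
so \(P_{A_p}v\to0\) as \(p\to\infty\). Lemma~\ref{lem:cycles} gives
\(\inf_g\|P_gv\|=0\). This proves the power escape property, and the
assertion about ergodic actions follows from \eqref{eq:expansion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
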